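# Two-loop equation of state of self-bound Bose mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

**We calculate the ground-state energy of the liquid formed by two Bose gases of equal mass one full order beyond the Lee-Huang-Yang theory, for any ratio of the intra-species interactions. The expansion is built around the collapse threshold, where no frequency is imaginary and the required two-loop integral can be done in closed form. In three dimensions we obtain the terms $n^3\ln n$ and $n^3$, together with the logarithm of the following order. Besides the scattering lengths, they involve only one average of the three-body scattering hypervolumes. These terms are parametrically larger than the corrections produced by self-consistent sound velocities. We derive the resulting equilibrium density, chemical potential, speed of sound and surface tension. In one dimension we obtain the two leading corrections to the energy, with no additional parameter.**

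## 1 Introduction

A mixture of two Bose-Einstein condensates can form a liquid many orders of magnitude more dilute than helium. Petrov [1] showed that a small residual mean-field attraction can be balanced by the Lee-Huang-Yang (LHY) zero-point energy [2]. The resulting droplets have been observed in potassium mixtures [3,4], and a related mechanism operates in one dimension [5]. Quantum Monte Carlo (QMC) calculations confirm this picture close to the collapse threshold, but find growing deviations away from it [6,7].

Most attempts to go further have focused on the imaginary Bogoliubov velocity of the density mode. Ota and Astrakharchik [8] recomputed both sound velocities from the LHY compressibilities and inserted them back into the LHY energy. Their equation of state agrees well with QMC, although, as they point out, it is not a systematic expansion. Other approaches use bosonic pairing [9], Beliaev theory [10], a single-mode model [11] or a self-consistent density functional [12]. Xiong and Yin [11] noted that a two-loop term of order $n^3a^4$ must exceed the zero-point energy of the density mode. To our knowledge this term has not been calculated for the liquid, and a recent two-loop study [13] concerns weak inter-species coupling. For a single component, by contrast, it is known from the work of Wu [14], Braaten and Nieto [15], and Tan [16], who expressed it through the three-body scattering hypervolume. Wang and Tan [17] extended the hypervolume to distinguishable particles, and applied it to mixtures with negligible scattering lengths.

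Here we supply the missing order. We determine all contributions to the energy of the liquid that are parametrically larger, in relative terms, than $\eta^2$, where $\eta$ measures the distance from threshold. In three dimensions the new terms have relative size $\eta\ln\eta$, $\eta$ and $\eta^2\ln\eta$, whereas the self-consistent correction of Ref. [8] begins at $\eta^2$. The calculation is an asymptotic expansion in effective field theory, of the same kind as Ref. [15]. Its remainders are estimated by power counting and are not rigorous bounds.

Section 2 derives the two-loop energy and expresses it through three-body scattering data. Section 3 gives the equilibrium properties and compares them with earlier theories. Finite droplets are treated in Sec. 4 and the one-dimensional liquid in Sec. 5. The two-loop integral is evaluated in the Appendix.

## 2 Theory

We set $\hbar=m=1$, write $\int_{\mathbf p}=\int d^dp/(2\pi)^d$, and consider two species with densities $n_1,n_2$ and contact couplings $g_{ij}$, with $g_{11}\ge g_{22}>0$. In three dimensions (3D) we use dimensional regularization, so that $g_{ij}=4\pi a_{ij}$. We define $n=n_1+n_2$ and

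$$
g=\sqrt{g_{11}g_{22}},\qquad a=\sqrt{a_{11}a_{22}},\qquad \delta g=g+g_{12},\qquad \sigma_1=-\frac1{\sigma_2}=\Big(\frac{g_{11}}{g_{22}}\Big)^{1/4},
$$

$$
s=\sigma_1n_1+\sigma_2n_2,\qquad \nu=(\sigma_1+\sigma_2)^2,\qquad \eta=\frac{4}{4+\nu}\,\frac{|\delta g|}{g}. \tag{1}
$$

The symmetric mixture has $\nu=0$. The mean-field energy density is $gs^2/2+\delta g\,n_1n_2$, and by *threshold* we mean $\delta g=s=0$. An overbar denotes the average over species with weights $n_i/n$. Since $\sigma_i^2=1+\sqrt\nu\,\sigma_i$, at threshold

$$
g_{ij}=g\sigma_i\sigma_j,\qquad \overline{\sigma}=0,\qquad \overline{\sigma^2}=1,\qquad \overline{\sigma^3}=\sqrt\nu,\qquad \overline{\sigma^4}=1+\nu. \tag{2}
$$

### Two-loop energy

We first treat any mixture with a non-negative matrix $g_{ij}$, adapting the collective-variable method known for one component [18]. Write $ng_{ij}=\sum_\alpha c_\alpha^2e_\alpha(i)e_\alpha(j)$ with $\overline{e_\alpha e_\beta}=\delta_{\alpha\beta}$. The $c_\alpha$ are the Bogoliubov velocities. For $\mathbf k\ne0$ let

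$$
\rho_{\alpha\mathbf k}=\frac1{\sqrt N}\sum_{j=1}^Ne_\alpha(j)e^{-i\mathbf k\cdot\mathbf r_j},\qquad E_{\alpha k}=\sqrt{\varepsilon_k^2+2c_\alpha^2\varepsilon_k},\qquad S_{\alpha k}=\frac{\varepsilon_k}{E_{\alpha k}},
$$

where $\varepsilon_k=k^2/2$ and $e_\alpha(j)$ refers to the species of atom $j$. Consider the wave function $e^U$ with $U=-\frac14\sum\lambda_{\alpha k}|\rho_{\alpha\mathbf k}|^2$ and $\lambda=1/S-1$. The interaction energy is $E_{\rm MF}+\frac12\sum c_\alpha^2(|\rho_{\alpha\mathbf k}|^2-1)$, and differentiation gives

$$
-\tfrac12\sum_j\nabla_j^2U=-\tfrac14\sum_{\alpha,\mathbf k} k^2\lambda\,(|\rho|^2-1),\qquad
-\tfrac12\sum_j(\nabla_jU)^2=-\tfrac18\sum_{\alpha,\mathbf k} k^2\lambda^2|\rho|^2+W,
$$

$$
W=\frac1{24\sqrt N}\sum_{\alpha\beta\gamma}\ \sum_{\mathbf k_1+\mathbf k_2+\mathbf k_3=0}\overline{e_\alpha e_\beta e_\gamma}\;M\,\rho_1\rho_2\rho_3,\qquad M=\sum_{i<j}\lambda_i\lambda_j\,\mathbf k_i\cdot\mathbf k_j. \tag{3}
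$$

The labels $1,2,3$ stand for $\alpha\mathbf k_1,\beta\mathbf k_2,\gamma\mathbf k_3$. The terms in $|\rho|^2$ cancel because $k^2(\lambda^2+2\lambda)=4c_\alpha^2$. Up to non-extensive constants, the Hamiltonian is therefore exactly

$$
H=E_{\rm MF}+\tfrac12\sum_{\alpha,\mathbf k}(E_{\alpha k}-\varepsilon_k-c_\alpha^2)+H_U+W, \tag{4}
$$

where $H_U=\frac12\sum_j(-\nabla_j-\nabla_jU)\cdot(\nabla_j-\nabla_jU)$ is non-negative and annihilates $e^U$. The second term is the LHY energy, so all further corrections come from $W$.

The loop expansion is an expansion in $1/n$ at fixed $c_\alpha$, and its next term requires $W$ to first and second order. In the ideal gas $\langle\rho_1\rho_2\rho_3\rangle=\overline{e_\alpha e_\beta e_\gamma}/\sqrt N$. To leading order, the Gaussian weight $e^{2U}$ multiplies each leg by $(1+\lambda)^{-1}=S$. To the same accuracy, $\rho_1\rho_2\rho_3e^U$ is an eigenstate of $H_U$ with energy $E_1+E_2+E_3$ and squared norm $S_1S_2S_3$. Each such state occurs six times in Eq. (3). The two-loop energy density is thus

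$$
\mathcal E_2=\frac1n\sum_{\alpha\beta\gamma}\big(\overline{e_\alpha e_\beta e_\gamma}\big)^2\,\Phi(c_\alpha,c_\beta,c_\gamma),
$$

$$
\Phi=\frac1{96}\int_{\mathbf k_1,\mathbf k_2}\left[2(k_1^2+k_2^2+k_3^2)\prod_{i=1}^3(1-S_i)-\frac{M^2S_1S_2S_3}{E_1+E_2+E_3}\right]. \tag{5}
$$

In the first term we used $\lambda S=1-S$ and the vanishing angular average of $\mathbf k_1\cdot\mathbf k_2(1-S_1)(1-S_2)$.

At threshold the density mode has $e_d=1$ and $c_d=0$, so that $\lambda_d=0$. The spin mode has $e_s=\sigma$ and velocity $c=\sqrt{gn}$. Equations (2) and (5) give

$$
\mathcal E_2=-\frac{J}{2n}+\nu\,\frac{\Phi(c,c,c)}n,\qquad
J=\int_{\mathbf p,\mathbf q}\frac{N_pN_q\,(\mathbf p\cdot\mathbf q)^2}{X_p+X_q+\mathbf p\cdot\mathbf q}, \tag{6}
$$

where $N_p=(1-S_p)^2/4S_p$ and $X_p=E_p+\varepsilon_p$ refer to the spin mode. The coefficient of $\nu$ is the two-loop energy of a one-component gas. Only $J$ is new.

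For $\nu=0$, Eq. (6) can be checked in second quantization. With $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$ the interaction is the normal-ordered form of $\frac g2(\psi_+^\dagger\psi_-+\mathrm{h.c.})^2$. It creates two spin quasiparticles and one free atom with an amplitude of modulus $\sqrt{N_pN_q/n}\,(X_p+X_q)$. Second-order perturbation theory gives $-J/2n-\frac g2\tilde n\int_{\mathbf q}(1-S_q)$, where $\tilde n=\int_{\mathbf p}N_p$. The last piece cancels when the condensate density in the LHY term is written as $n-\tilde n$.

### Power counting and the soft mode

Away from threshold we treat $\delta g$ and $s$ as perturbations. For momenta of order $c$, each loop costs a factor $c^d/n$, and each insertion a factor $\delta g/g$ or $s/n$. In the liquid all three are $O(\eta)$. The leading order is Petrov's theory. The next order requires the one-loop energy with one insertion and the two-loop energy *at threshold*. No imaginary frequency appears.

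This expansion must be resummed only for density fluctuations with $k^2\lesssim\eta c^2$. Their frequencies are much smaller than $ck$, so the spin mode follows them adiabatically. They are the Bogoliubov modes of a one-component fluid with the leading-order equation of state, whose velocity is given by $\tilde c_d^{\,2}=n\,\partial^2\mathcal E/\partial n^2$ [8,10,11]. This velocity is real above the spinodal density. The associated zero-point energy is proportional to $\tilde c_d^{\,d+2}$ and has relative order $\eta^{1+d/2}$. It is beyond our accuracy in 3D, but must be kept in one dimension.

### Matching to three-body scattering

In 3D, $J$ diverges logarithmically. The divergence is absorbed by three-body contact couplings $g_3$, which add $\bar g_3n^3/6$ to the energy density. We eliminate them in favor of scattering data.

Consider three atoms $l,l',l''$ colliding at zero energy, and let $a_l$ be the scattering length of the pair not containing $l$. Their wave function is

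$$
\phi=(2\pi)^6\delta(\mathbf k_1)\delta(\mathbf k_2)-\frac{2}{k_1^2+k_2^2+k_3^2}\Big[g_3+\sum_lA_l(k_l)\Big].
$$

To the order needed, $A_l$ obeys the Skorniakov–Ter-Martirosian equation [19],

$$
\Big(\frac1{4\pi a_l}-\frac{\sqrt3k}{8\pi}\Big)A_l(k)=(2\pi)^3\delta(\mathbf k)-\int_{\mathbf p}\frac{A_{l'}(p)+A_{l''}(p)}{\Delta_{\mathbf p\mathbf k}},\qquad \Delta_{\mathbf p\mathbf k}=p^2+k^2+\mathbf p\cdot\mathbf k .
$$

We iterate it using $\int_{\mathbf p}1/(p^2\Delta_{\mathbf p\mathbf k})=1/(12k)$. The terms of order two, three and four in the scattering lengths are

$$
A_l^{(2)}=-\frac{16\pi^2a_l(a_{l'}+a_{l''})}{k^2},\qquad A_l^{(3)}=\frac{16\pi^2B_l}k,\qquad
A_l^{(4)}=8\sqrt3\pi^2a_lB_l-2\pi^2L_l\int_{\mathbf p}\frac1{p\,\Delta_{\mathbf p\mathbf k}}, \tag{7}
$$

with

$$
B_l=w_1a_l^2(a_{l'}+a_{l''})+\tfrac{2\pi}3a_1a_2a_3,\qquad L_l=32\pi a_l(B_{l'}+B_{l''}).
$$

Here and below

$$
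w_1=\frac\pi3-\frac{\sqrt3}2,\qquad w_2=\pi-\frac{\sqrt3}2,\qquad w=w_1+w_2 .
$$

The hypervolume $D$ of the triple is defined by

$$
g_3+\sum_lA_l^{(4)}(k_l)=D+\sum_lL_l\ln(k_la). \tag{8}
$$

For identical atoms, Eqs. (7) and (8) reproduce the universal terms of Eq. (3) of Ref. [16]. The general coefficients agree with those of Ref. [17], whose hypervolume is $D-\sum_lL_l\ln(|a_l|/a)$. The total coefficient of the logarithm is

$$
L=\sum_lL_l=64\pi\Big[w_1\sum_{l<l'}a_l^2a_{l'}^2+w_2\,a_1a_2a_3\sum_la_l\Big]. \tag{9}
$$

Averaging over the species of the three atoms with Eq. (2) gives

$$
\overline{a_l^3a_{l'}}=0,\qquad \overline{a_l^2a_{l'}^2}=(1+\nu)a^4,\qquad \overline{a_l^2a_{l'}a_{l''}}=\nu a^4. \tag{10}
$$

The same average removes the effective ranges $r_l$ and the $p$-wave volumes from Eq. (8). Both $a_l^2r_l$ and a $p$-wave volume have the dimension of a length cubed, so they can enter only multiplied by a single factor $a_{l'}$ or $a_{l''}$. Such a term is linear in $\sigma_l$ and averages to zero. In the many-body problem these derivative couplings vanish on a uniform condensate and first contribute at order $n^{7/2}$.

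We begin with the terms independent of $\nu$. Dropping a term odd in $\mathbf q$ and using the symmetry between $\mathbf p$ and $\mathbf q$, we have

$$
J=2\int_{\mathbf p}N_p\Sigma(p),\qquad \Sigma(p)=-\int_{\mathbf q}\frac{N_qX_q\;\mathbf p\cdot\mathbf q}{X_p+X_q+\mathbf p\cdot\mathbf q}. \tag{11}
$$

At large $p$, $N_p\to c^4/p^4$ and $\Sigma\to c^4\Sigma_0$, where

$$
\Sigma_0(p)=\int_{\mathbf q}\frac{p^2+q^2}{q^2\Delta_{\mathbf p\mathbf q}}\ \xrightarrow{\,d\to3\,}\ \frac{w_1p}{4\pi}.
$$

In any dimension, $\Sigma_0$ is also the loop that produces the term $w_1$ in $B_l$. The corresponding part of $\frac16\sum_l\overline{A_l^{(4)}}$, taken at equal $k_l=k$, is $-g^4\int_{\mathbf p}\Sigma_0/(p^2\Delta_{\mathbf p\mathbf k})$. Its integrand has the same large-$p$ form as that of $-J/2n^4$. The difference converges and can be evaluated at $d=3$ with a common cutoff $p<\Lambda$. The two integrals are

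$$
2\pi^2\int_{p<\Lambda}\frac1{p\,\Delta_{\mathbf p\mathbf k}}=\ln\frac\Lambda k+1-\frac\pi{2\sqrt3},\qquad
J_\Lambda=\frac{c^8}{4\pi^4}\Big[\pi w_1\ln\frac\Lambda c+\mathcal K\Big]. \tag{12}
$$

The first is elementary. The Appendix shows that

$$
\mathcal K=\Big(\frac{2\pi}3+\frac{5\sqrt3}4\Big)\mathrm{Cl}-\frac{14}3\zeta(3)+\frac{13\pi^2}{48}+\sqrt3\pi\Big(1-\frac{\ln3}4\Big)-\frac{107}{18}\simeq-0.61102, \tag{13}
$$

where $\mathrm{Cl}=\sum_{j\ge1}j^{-2}\sin(j\pi/3)\simeq1.01494$. Eliminating $\bar g_3$ with Eq. (8) and using $c^2=4\pi an$, we obtain for $\nu=0$

$$
\frac{\bar g_3n^3}6+\mathcal E_2=\frac{\bar Dn^3}6+2\pi a^4n^3\big[8w_1\ln(na^3)+C\big],
$$

$$
C=8w_1\Big(\ln4\pi+2-\frac\pi{\sqrt3}\Big)-\frac{16}\pi\mathcal K\simeq7.050. \tag{14}
$$

Wu's coefficient $w\simeq2.457$ is replaced by $w_1\simeq0.181$, a combination that also occurs in the Bose polaron problem [20].

For the terms proportional to $\nu$ we use Tan's result [16]. The order-$n^3$ energy density of one component with zero effective range is

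$$
\frac{Dn^3}6+2\pi a^4n^3\big[8w\ln(na^3)+C_T\big],\qquad C_T\simeq118.50 .
$$

By Eqs. (6), (7) and (10), the coefficient of $\nu$ equals its one-component counterpart both in $\mathcal E_2$ and in the integral term of $\overline{A_l^{(4)}}$, diagram by diagram. The only difference is the first term of $A_l^{(4)}$. There $\overline{a_lB_l}=\frac{2\pi}3\nu a^4$, whereas one component has $a_lB_l=(\frac{2\pi}3+2w_1)a^4$. Hence $C_T$ is replaced by

$$
C'=C_T+4\sqrt3\pi w_1\simeq122.44. \tag{15}
$$

The logarithms of the next order follow from the renormalization-group argument of Refs. [15,21]. By Eq. (8), the three-body coupling at momentum scale $\kappa$ is $D+L\ln(\kappa a)$. With $\kappa=\sqrt{na}\sim c$ the renormalized integrals contain no large logarithm, so $\ln(na^3)$ enters only through this coupling. Up to order $n^{7/2}$ the coupling appears only at tree level and in the one-loop energy. We arrive at our main result:

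$$
\boxed{\;\mathcal E=\mathcal E_0+\frac{8}{15\pi^2}c_s^5+2\pi a^4n^3\,(C+\nu C')+O(a^{11/2}n^{7/2})\;} \tag{16}
$$

$$
\mathcal E_0=\frac12\sum_{ij}g_{ij}n_in_j+\frac16\sum_{ijk}\Big[D_{ijk}+\frac12L_{ijk}\ln(na^3)\Big]n_in_jn_k .
$$

Here $c_s^2$ is the larger eigenvalue of $\sqrt{n_in_j}\,\partial^2\mathcal E_0/\partial n_i\partial n_j$, and $L_{ijk}$ is Eq. (9) for the species $ijk$. Equation (16) holds above the spinodal for $\delta g/g$ and $s/n$ of order $\sqrt{na^3}$, with all other scattering parameters fixed in units of $a$. If recombination makes $D_{ijk}$ complex, its real part is meant.

## 3 Energy analysis

For $\delta g<0$ we measure the density and the energy per particle in units of their leading-order equilibrium values,

$$
n_0a^3=\frac{25\pi}{16384}\eta^2,\qquad e_0=\frac{\eta gn_0}{12},\qquad y=\frac n{n_0}.
$$

To first order, $c_s^2=gn(1+\eta/2+\sqrt\nu\,s/n)$ and $\delta g\,n_1n_2=-\frac{\eta g}4(n^2+\sqrt\nu\,ns)$. The part of $\mathcal E$ that depends on composition is then $gs^2/2+\sqrt\nu\,e_0(5y^{3/2}-3y)s$. Minimizing over $s$ gives

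$$
\frac{E}{Ne_0}=-3y+2y^{3/2}+\eta f_1(y)+O(\eta^2\ln\eta),
$$

$$
f_1(y)=\frac52y^{3/2}-\frac\nu{24}\,y\,(5\sqrt y-3)^2+y^2(\Gamma+b\ln y), \tag{17}
$$

with

$$
b=\frac{75\pi}{1024}(w_1+\nu w),\qquad
\Gamma=b\ln(n_0a^3)+\frac{75\pi}{8192}\Big(C+\nu C'+\frac{\bar D}{12\pi a^4}\Big). \tag{18}
$$

The asymmetry has a large effect. Already at $a_{11}/a_{22}=2$, where $\nu\simeq0.12$, it more than doubles $b$.

For the symmetric mixture $\bar D=(D_{111}+3D_{112})/4$, $b\simeq0.0417$, and

$$
\Gamma\simeq0.0834\ln\eta-0.020+7.63\times10^{-4}\,\bar D/a^4 .
$$

In this case Eq. (9) gives $\bar L\simeq192\pi a^4[w_1+(2w_1-w_2)\eta]$, and $c_s^2$ acquires the term $32\pi w_2a^4n^2\ln(na^3)$. The next contribution to Eq. (17) is therefore

$$
\frac{75\pi}{1024}\,\eta^2\ln(n_0a^3)\;y^2\Big[2w_1+w_2\Big(\frac56\sqrt y-1\Big)\Big], \tag{19}
$$

and the remainder is $O(\eta^2)$.

The minimum of Eq. (17) lies at $y=1-\frac23\eta f_1'(1)$. Up to terms of order $\eta^2\ln^2\eta$, the equilibrium density, chemical potential and speed of sound are

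$$
\begin{aligned}
n_{\rm eq}/n_0&=1-\eta\Big(\frac52-\frac{7\nu}{18}+\frac43\Gamma+\frac23b\Big),\\
|\mu|/e_0&=1-\eta\Big(\frac52-\frac\nu6+\Gamma\Big),\\
\tilde c_d^{\,2}/e_0&=\frac32\Big[1-\eta\Big(\frac52+\frac{13\nu}{72}+\frac23\Gamma-b\Big)\Big].
\end{aligned} \tag{20}
$$

Eliminating $\Gamma$ leaves a relation that contains no three-body parameter:

$$
\Big(\frac{n_{\rm eq}}{n_0}\Big)^3\Big(\frac{e_0}{|\mu|}\Big)^4=1+\eta\Big(\frac52+\frac\nu2-2b\Big)+O(\eta^2\ln^2\eta). \tag{21}
$$

We can now compare with earlier work on the symmetric mixture. At order $\eta$, the equations of state of Refs. [8,12] contain only the first term of $f_1$. They omit $\eta y^2(\Gamma+b\ln y)$, which is the dominant correction as $\eta\to0$ because $\Gamma$ grows logarithmically. Equation (18) also shows that no theory based on the scattering lengths alone can be exact at order $\eta$.

The self-consistent correction of Ref. [8] is $-\frac{25}{12}\eta^2y^2$. It has the same density dependence as $\eta\Gamma y^2$, and at $\eta=0.2$ the two coincide for $\bar D\approx-340a^4$. This is a moderate value, since hard spheres have $D\simeq1761.5a^4$ [16], and the similarity may explain the numerical success of that theory. A direct comparison of Eq. (17) with the QMC data of Ref. [6] requires $D_{112}$ for the potentials used there, which we have not computed.

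## 4 Finite size droplet

The surface of a droplet has a thickness of order $1/(c\sqrt\eta)$. The one-loop correction to the gradient energy is then of relative order $\eta$, like $f_1$, and must be included. Gradients of the composition contribute only at order $\eta^2$.

At threshold, a profile $n(\mathbf r)$ is held at tree level by the potential $V=\nabla^2\sqrt n/(2\sqrt n)$. The spin fluctuations then obey the same Bogoliubov equations as a one-component gas with that profile, whose gradient expansion was found by Braaten and Nieto [22]. There are two contributions. The first is $V\tilde n$, with $\tilde n=c^3/3\pi^2$, which after integration by parts equals $-g^2(\nabla n)^2/(12\pi^2c)$. The second comes from the modulation of $c^2=gn$ in second-order perturbation theory:

$$
\frac{g^2(\nabla n)^2}{12}\int_0^\infty d\tau\int_{\mathbf p}\big[\partial_p(S_pe^{-E_p\tau})\big]^2=\frac{7g^2(\nabla n)^2}{288\pi^2c}.
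$$

Combining them with Eq. (17), we obtain the energy functional complete to order $\eta$:

$$
E[n]=\int d\mathbf r\Big[Z\,\frac{(\nabla n)^2}{8n}+\mathcal E(n)\Big],\qquad Z=1-\frac{34}{9\sqrt\pi}\sqrt{na^3}=1-\frac{85}{576}\eta\sqrt y . \tag{22}
$$

The gradient expansion fails in the tail $y\lesssim\eta$, but the fluctuation energy stored there is only of relative order $\eta^{5/2}$.

For a planar surface, the first integral of the Euler-Lagrange equation gives the surface tension

$$
\mathcal T=\int_0^{n_{\rm eq}}dn\,\sqrt{Z\,(\mathcal E/n-\mu)/2}.
$$

At leading order $\mathcal E/n-\mu=e_0(1-z)^2(1+2z)$ with $z=\sqrt y$. This yields Petrov's value $\mathcal T_0=I_0n_0\sqrt{e_0/2}$, with $I_0=6(1+\sqrt3)/35$ [1]. The first-order change of $I_0$ is

$$
\eta\int_0^1\frac{z\,dz}{\sqrt{1+2z}}\Big[\frac{f_1(z^2)-f_1(1)}{1-z}-\frac{85}{576}z(1-z)(1+2z)\Big].
$$

The moments $M_j=\int_0^1z^jdz/\sqrt{1+2z}$ satisfy $(2j+1)M_j=\sqrt3-jM_{j-1}$ with $M_0=\sqrt3-1$. We find

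$$
\frac{\mathcal T}{\mathcal T_0}=1-\eta\Big[\frac{15}4+\frac{85}{576}\vartheta-\frac\nu{24}(3+25\vartheta)+\Big(\frac32+\vartheta\Big)\Gamma+\vartheta'b\Big], \tag{23}
$$

$$
\vartheta=\frac{89-35\sqrt3}{108}\simeq0.263,\qquad \vartheta'=\frac2{I_0}\int_0^1\frac{z^5\ln(1/z)\,dz}{(1-z)\sqrt{1+2z}}\approx0.47 .
$$

Equations (20) and (23) fix the bulk and surface terms in the energy of a large droplet, $E\simeq\mu N+(36\pi)^{1/3}\mathcal T(N/n_{\rm eq})^{2/3}$.

## 5 1D mixtures

In one dimension the liquid forms for $\delta g>0$ [5]. The integral $J$ converges, so no three-body parameter is needed. The Appendix gives $J=2\kappa_1c^4$, with

$$
\kappa_1=\frac{4G+6-\sqrt3\pi-\pi\ln(2+\sqrt3)}{4\pi^2}\simeq2.156\times10^{-3}, \tag{24}
$$

where $G$ is Catalan's constant. The one-component term in Eq. (6) follows from the Lieb-Liniger energy density $\frac{n^3}2[\gamma-\frac4{3\pi}\gamma^{3/2}+(\frac16-\frac1{\pi^2})\gamma^2+\dots]$, with $\gamma=g/n$ [23]. Adding the soft mode, we obtain

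$$
\mathcal E=\frac12\sum_{ij}g_{ij}n_in_j-\frac2{3\pi}\big(c_s^3+\tilde c_d^{\,3}\big)+g^2n\Big[\nu\Big(\frac1{12}-\frac1{2\pi^2}\Big)-\kappa_1\Big]. \tag{25}
$$

Here $c_s$ is the Bogoliubov spin velocity and $\tilde c_d^{\,2}=\eta gn/2-c^3/(2\pi n)$. The relative error is $O(\eta^2)$, up to possible logarithms.

The soft term provides an independent test of Eq. (5). In a stable symmetric mixture with $c^3/n\ll c_d^2\ll c^2$, expanding $\tilde c_d^{\,3}$ predicts a two-loop term $c_dc^3/(2\pi^2n)$. In Eq. (5), the term linear in $c_d$ comes from density momenta $k\sim c_d$ and equals

$$
\frac1{32n}\int_k(1-S_{dk})\int_p\Big[4p^2(1-S_p)^2+\frac{8p^4N_p^2}{E_p}\Big]=\frac1{32n}\cdot\frac{2c_d}\pi\cdot\frac{8c^3}\pi .
$$

The two expressions agree.

For $\nu=0$, let $n_0=16g/(9\pi^2\eta^2)$ and $e_0=4g^2/(9\pi^2\eta)$. Equation (25) becomes

$$
\frac E{Ne_0}=y-\Big(2-\frac32\eta\Big)\sqrt y-\frac{9\pi^2}4\kappa_1\eta-\frac{\eta^{3/2}}{4y}\Big(2y-\frac32\sqrt y\Big)^{3/2},
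$$

and its minimum gives

$$
\frac{n_{\rm eq}}{n_0}=1-\frac32\eta+\frac{11}{16\sqrt2}\eta^{3/2},\qquad
\frac{|\mu|}{e_0}=1-\Big(\frac32-\frac{9\pi^2}4\kappa_1\Big)\eta+\frac{\eta^{3/2}}{8\sqrt2}. \tag{26}
$$

To this order the theory of Ref. [8] lacks only the term in $\kappa_1$. That term is small and linear in $n$, so it shifts the chemical potential but not the equilibrium density. The density predicted in Ref. [8] is thus exact through order $\eta^{3/2}$, which helps to explain its agreement with QMC [7].

## 6 Conclusions

We have obtained the complete first correction to Petrov's theory of the equal-mass Bose-Bose liquid. In 3D it contains a Wu-type logarithm and a constant that is known in closed form for the symmetric mixture. For unequal intra-species interactions the only further input is Tan's one-component constant. The details of the potentials enter through the single average $\bar D$, and Eq. (21) is independent even of that. The same expansion yields the logarithm of the next order, the surface tension, and a parameter-free equation of state in one dimension.

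Quantitative predictions for potassium droplets now require the hypervolumes of that mixture, for which coupled-channels methods [24] are a natural tool. Unequal masses and the non-logarithmic terms of order $\eta^2$, which involve three loops and the effective ranges, remain open.

## Appendix: The two-loop integral

Set $c=1$, $p=1/u-u$ and $q=1/v-v$, with $0<u,v<1$. Then $X_p=u^{-2}-1$ and $p^2N_p|dp|=(1-u^2)\,du$. Introduce

$$
t=uv,\qquad e^\xi=u/v,\qquad h=2\cosh\xi,\qquad \ell=\ln(1/t),
$$

so that $du\,dv=\frac12dt\,d\xi$ and $|\xi|<\ell$. Define $Y=t(X_p+X_q)=h-2t$ and $P=tpq=1+t^2-th$. The calculation rests on the factorization

$$
Y\pm P=(1\mp t)(h\pm1-t).
$$

With $\tau=1-2\cos\chi$, the step function $\theta$, and $\Theta(\chi)=\frac\pi2\theta(\chi-\frac\pi3)-\chi$, elementary integration gives

$$
T_\pm\equiv\int_0^\ell\frac{d\xi}{h\pm1-t}=\pm\frac{\Theta(\chi_\pm)}{\sin\chi_\pm},\qquad \cos\chi_\pm=\frac{1\mp t}2 .
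$$

Hence, for any function $F$,

$$
\int_0^1dt\,\big[F(t)T_+-F(-t)T_-\big]=2m[F],\qquad m[F]\equiv\int_0^{\pi/2}F(\tau)\,\Theta(\chi)\,d\chi. \tag{A1}
$$

The basic moments are $m[1]=-\pi^2/24$ and

$$
m[\cos j\chi]=\frac{1-\cos(j\pi/2)}{j^2}-\frac{\pi\sin(j\pi/3)}{2j}.
$$

**One dimension.** Summing over the relative sign of $p$ and $q$, and using $P=1\pm t-t(h\pm1-t)$, we get

$$
2\pi^2J=\int_0^1dt\Big[\sum_\pm\frac{t(1\pm t)}{1\mp t}T_\pm-\frac{2t^2\ell}{1-t^2}\Big]=2m[\sec\chi-3+2\cos\chi]-\frac{\pi^2}4+2 .
$$

Since $m[\sec\chi]=2G-\frac\pi2\ln(2+\sqrt3)$, Eq. (24) follows.

**Three dimensions.** We first impose the symmetric cutoff $t>t_0=\Lambda^{-2}$. The angular integration gives

$$
4\pi^4J=\int_{t_0}^1\frac{dt}tK(t),\qquad K=\int_0^\ell d\xi\,\Big(\frac12Y^2R-PY\Big),\qquad R=\ln\frac{Y+P}{Y-P}.
$$

Let $Q(t)=\int_0^\ell R\,d\xi$. Because $R$ vanishes at $\xi=\ell$,

$$
Q'=-\frac{2\ell}{1-t^2}-T_++T_-,\qquad Q(1)=0,\qquad Q(0)=\frac{\pi^2}6 .
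$$

Write $\frac12Y^2=1+2t^2+\partial_\xi[\sinh\xi\,(\cosh\xi-4t)]$ and integrate the last part by parts. This gives

$$
K=(1+2t^2)Q+(t+2t^3)\ell-\frac52t(1-t^2)-\sum_\pm(1\pm7t)\,T_\pm\sin^2\chi_\pm ,
$$

and in particular $K(0)=\pi w_1/2$. We integrate the term in $Q$ by parts in $t$ and apply Eq. (A1), with $\sin^2\chi=(1+\tau)(3-\tau)/4$:

$$
4\pi^4J=\frac{\pi^2}6\ln\frac1{t_0}-\frac72\zeta(3)+\frac{\pi^2}4-\frac{22}9+2m\big[\ln|\tau|+\tau^2\big]-\frac12m\Big[\frac3\tau+23+13\tau-7\tau^2\Big].
$$

The required moments are

$$
m[\tau]=\frac{\sqrt3\pi}2-2-\frac{\pi^2}{24},\qquad m[\tau^2]=\frac{3\sqrt3\pi}4-3-\frac{\pi^2}8,
$$

$$
m[\ln|\tau|]=\frac\pi3\mathrm{Cl}-\frac7{12}\zeta(3),\qquad m[1/\tau]=\frac{\pi\ln(3/t_0)-5\,\mathrm{Cl}}{2\sqrt3}.
$$

The third follows from $\ln|\tau|=-2\sum_jj^{-1}\cos(j\pi/3)\cos j\chi$. The fourth, restricted to $|\tau|>t_0$, follows by parts from the primitive

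$$
\int\frac{d\chi}\tau=\frac1{\sqrt3}\ln\left|\frac{\sin(\chi/2-\pi/6)}{\sin(\chi/2+\pi/6)}\right|=-\frac2{\sqrt3}\sum_{j\ge1}\frac{\sin(j\pi/3)\sin j\chi}j .
$$

Collecting terms,

$$
4\pi^4J=\pi w_1\ln\Lambda+\Big(\frac{2\pi}3+\frac{5\sqrt3}4\Big)\mathrm{Cl}-\frac{14}3\zeta(3)+\frac{5\pi^2}{16}+\sqrt3\pi\Big(\frac78-\frac{\ln3}4\Big)-\frac{107}{18}. \tag{A2}
$$

It remains to pass to the cutoff $p<\Lambda$ in Eq. (11). After the angular average, that integrand is the symmetric one multiplied by $2X_q/(X_p+X_q)$, so the two agree under a symmetric cutoff. At large momenta this factor is $1+\tanh\xi$, and $p<\Lambda$ means $t>t_0e^{-\xi}$. With $R_0=\ln\frac{h+1}{h-1}$, the change of cutoff adds

$$
\int_0^\infty d\xi\,\xi\tanh\xi\,\Big(\frac{h^2}2R_0-h\Big)=\int_0^\infty d\xi\,\Big(\frac h2-\frac{h^2-1}4R_0\Big)=\frac{Q(0)}4-\frac{K(0)}2=\frac{\sqrt3\pi}8-\frac{\pi^2}{24}.
$$

Adding this to Eq. (A2) gives Eqs. (12) and (13).
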